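# On the Construction of All Substitutes from Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross substitutability guarantees that markets with indivisible goods clear and that demand can be computed greedily. The construction problem, which goes back to Hatfield and Milgrom, asks for a simple base class and a list of substitutability-preserving operations that generate all gross substitutes. Endowed assignment valuations, matroid rank sums and matroid based valuations are all known to fall short.

We solve the problem with matroid rank functions as the base class. We introduce one new operation, *double projection*, which accepts an arbitrary matroid together with two bases, each split into two parts. Its outputs are exactly the monotone integer-valued gross substitutes that vanish on the empty set, and a matroid of size linear in the total value of the items suffices. Together with affine transformations and tree-concordant sums, it generates all real-valued gross substitutes. The proof identifies substitutes with ranks of orbits under a nilpotent strong map of a matroid. We also show that describing all real-valued substitutes on $n$ items in this way takes matroids of size $2^{2^{\Theta(n)}}$.

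## 1 Introduction

Gross substitutes (GS) were introduced by Kelso and Crawford [16] as a condition under which an ascending auction reaches a Walrasian equilibrium. They have since become the standard assumption in auctions and matching markets with indivisible goods. In discrete convex analysis the same functions are called $M^\natural$-concave [7, 18], and they are closely tied to the valuated matroids of Dress and Wenzel [4]. In computer science they are the valuations whose demand the greedy algorithm finds at all prices. Paes Leme [20] surveys these connections.

Each of these fields has supplied characterizations of GS. A characterization tests a function that is already given. It does not say how to produce one, which is what a bidder or the designer of a hard instance needs.

**The construction problem.** The problem is to generate GS from a base class using operations that preserve substitutability. Hatfield and Milgrom [10] proposed endowed assignment valuations. Ostrovsky and Paes Leme [19] showed that these miss some matroid rank functions, and conjectured that weighted matroid rank functions generate GS under convolution and endowment. Tran [24] disproved this for matroids on the original set of items and asked how large the matroids must be. Husić, Loho, Smith and Végh [14] then disproved the conjecture for matroids of any size. Their counterexample survives the addition of duality and induction by networks.

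A second line of work uses sums. Shioura [23] showed that rank functions along a chain of strong quotients add up to a GS function. Balkanski and Paes Leme [2] determined exactly when a sum preserves substitutability, an operation they call tree-concordant sum. They also found a GS function on five items that is not a positive combination of matroid rank functions. They left open whether any collection of substitutability-preserving operations builds all of GS from matroids.

Two other approaches reach beyond these classes in a different way. Hajek [9] generates substitutes by repeatedly repairing an arbitrary table of values. Lists of positive and negative bids express all integer-valued substitutes, but deciding whether a list is valid is coNP-complete [1].

**GS and matroids.** The results closest to ours come from matroid theory. Bollen, Draisma and Pendavingh [3] describe an integer valuated matroid by a *flock*, an infinite family of matroids subject to compatibility axioms. Hirai [13] describes it by an infinite semimodular lattice with a distinguished automorphism. Fink and Moci [6] obtain valuated matroids from modules over a discrete valuation ring. These works show that an integer valuated matroid is governed by ordinary matroids and a shift, and we build on that idea. Like [3], we use Murota's conjugacy theorem. Our contribution is to place the whole structure inside one finite matroid, and to do so in a way that leaves no compatibility axiom to be checked.

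**Our results.** Our main result is a positive answer to the question of [2]: all gross substitutes can be constructed from matroid rank functions.

We first prove a structure theorem (Theorem 8). Take a matroid and a map $\sigma$ on its elements that preserves spanning and eventually sends everything to a loop. Let an item be an orbit $x,\sigma x,\sigma^2x,\dots$, and value a bundle by the rank of the union of its orbits. Every such function is GS. Conversely, every monotone integer-valued GS function with $v(\emptyset)=0$ has this form.

We then remove the hypotheses on $\sigma$. A basis split into two parts defines a projection, as it does in a vector space. The *double-projection* operation forms orbits by alternating between two such projections. Its output is GS for every matroid and every choice of split bases. Each function $v$ as above is obtained from a matroid with at most $4\sum_i v(i)+2$ elements (Theorem 12). Scaling and affine transformations then give all rational-valued substitutes, with no side condition at any step. Irrational values are reached by the tree-concordant sums of [2], using matroids with at most $4n\cdot 2^{2^n}$ elements (Theorem 13).

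Finally, we show that the last bound has to be doubly exponential (Theorem 17). Some GS functions are not positive combinations of integer submodular functions with marginals below $2^{2^{\Omega(n)}}$, even up to an affine transformation. The main theorem of [2] is the corresponding statement for marginals in $\{0,1\}$.

**Paper organization.** Section 2 fixes notation and Section 3 states the question precisely. Section 4 proves the structure theorem. Section 5 defines double projection and proves the main result. Section 6 proves the lower bound, and Section 7 concludes.

## 2 Preliminaries

**Valuation functions.** We consider functions $v:2^{[n]}\to\mathbb R$. We write $S+i$ for $S\cup\{i\}$, $S-i$ for $S\setminus\{i\}$, and $p(S)=\sum_{i\in S}p_i$. An *affine transformation* of $v$ is a function $S\mapsto v(S)+p(S)+c$. We call $v$ *integral* if it is integer-valued and monotone and $v(\emptyset)=0$. The set $\mathbb N$ includes $0$.

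**Marginals and discrete derivatives.** Let $v(X\mid S)=v(S\cup X)-v(S)$. For distinct $i,j\notin S$, let
$$\Delta^S_{ij}(v)=v(S+i)+v(S+j)-v(S+i+j)-v(S)=v(j\mid S)-v(j\mid S+i).$$
The function $v$ is submodular if and only if all these numbers are nonnegative.

### 2.1 Substitutability

We use the local characterization of Reijnierse, van Gellekom and Potters [21]. A function belongs to the class $\mathbf G^n$ of gross substitutes if it is submodular and
$$\Delta^S_{ij}\ge\min(\Delta^S_{ik},\Delta^S_{jk})\qquad\text{for all }S\text{ and all distinct }i,j,k\notin S.\tag{1}$$

An *assignment valuation* is given by nonnegative weights between items and a set of slots. The value of $S$ is the maximum weight of a matching of items of $S$ to slots. Assignment valuations are GS [17].

The *indirect utility* of $v$ is $u(p)=\max_S\,[v(S)-p(S)]$. We need one result about it. Below, $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum, and $\mathbf 1$ is the all-ones vector.

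**Theorem 1** (Murota [18, Theorems 7.1 and 8.12]). *The indirect utility of an integer-valued $v\in\mathbf G^n$ is $L^\natural$-convex. That is, for all $p,q\in\mathbb Z^n$ and $\lambda\in\mathbb N$,*
$$u(p+\lambda\mathbf 1)+u(q)\ \ge\ u\big((p\wedge q)+\lambda\mathbf 1\big)+u(p\vee q).$$

### 2.2 Matroids

A matroid $M$ on a finite set $U$ is given by its rank function $r$, a submodular function with $r(\emptyset)=0$ and marginals in $\{0,1\}$. The *closure* of $X$ is $\operatorname{cl}(X)=\{x: r(x\mid X)=0\}$, and a *flat* is a set equal to its closure. A *loop* is an element of rank zero. Every matroid in this paper has a distinguished loop $o$, adjoined if necessary, which plays the role of the zero vector.

A map $\sigma:U\to U$ with $\sigma o=o$ is *strong* if
$$x\in\operatorname{cl}(X)\ \Longrightarrow\ \sigma x\in\operatorname{cl}(\sigma X).$$
Equivalently, $r(\sigma x\mid\sigma X)\le r(x\mid X)$ for all $x$ and $X$. Powers of a strong map are strong. The map is *nilpotent* if some power of it sends every element to $o$.

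**Lemma 2** (Edmonds; see [22, Chapter 44]). *If $g$ is integral and submodular, then $W\mapsto\min_{A\subseteq W}\,[g(A)+|W\setminus A|]$ is a matroid rank function.*

## 3 Which operation is missing?

We start from three known operations.

- **Affine transformations.** These do not change any $\Delta^S_{ij}$, so they preserve substitutability.

- **Tree-concordant sum** [2]. This forms $\lambda_1v_1+\lambda_2v_2$ from tree-concordant GS functions $v_1,v_2$ and scalars $\lambda_1,\lambda_2\ge0$. We only need the theorem of [2] that two GS functions are tree-concordant if and only if their sum is GS.

- **Item grouping.** Given a matroid and subsets $X_1,\dots,X_n$ of its ground set, this forms the function $S\mapsto r(\bigcup_{i\in S}X_i)$. We allow the subsets to overlap, since adding parallel elements makes them disjoint.

Item grouping produces every integral submodular function [11], so it cannot preserve substitutability. This suggests looking for a rule that chooses the groups.

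**Main Question.** *Is there a rule for grouping the elements of a matroid that always produces a GS function and that, together with affine transformations and tree-concordant sums, generates $\mathbf G^n$ for every $n$?*

The rule "accept the groups if the result is GS" would be an empty answer. We want a rule that is stated in terms of the matroid, applies to every matroid, and can be carried out with polynomially many rank queries.

## 4 GS functions are ranks of orbits

In this section we show that the right groups are the orbits of a nilpotent strong map. One direction rests on the fact that the span of a bundle meets each orbit in a final segment, and final segments are nested (Section 4.2). For the other direction we build a matroid whose elements are items at integer prices, and whose strong map raises the price by one (Section 4.3).

### 4.1 Orbit valuations

**Definition 3** (Orbit valuation). Let $\sigma$ be a nilpotent strong map of a matroid, and let $x_1,\dots,x_n$ be elements of the matroid. The associated *orbit valuation* is
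$$v(S)=r(O_S),\qquad O_S=\{\sigma^tx_i:\ i\in S,\ t\in\mathbb N\}.$$

**Linear maps.** A nilpotent matrix $A$ and vectors $x_i$ give the function $S\mapsto\dim\operatorname{span}\{A^tx_i: i\in S,\ t\in\mathbb N\}$. This is a case of the module setting of [6].

**Matroid rank sums.** Let $M_1,\dots,M_k$ be matroids on $[n]$, each a quotient of the previous one. On their direct sum, the map that sends $(i,t)$ to $(i,t+1)$ for $t<k$, and $(i,k)$ to $o$, is strong. With $x_i=(i,1)$ we obtain Shioura's function $\sum_t r_{M_t}$.

**The five-item counterexample.** Let $\varphi$ be the assignment valuation with two slots and the following weights.

| item | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| first slot | 2 | 2 | 1 | 1 | 1 |
| second slot | 1 | 1 | 0 | 1 | 1 |

Subtracting the singleton values gives the counterexample of [2]. Take five points in the plane such that $3,4,5$ is the only collinear triple. Put $\sigma1=\sigma2=3$ and send the other points to $o$. This map is strong, because any set that spans $1$ or $2$ contains $1$ or $2$. With $x_i=i$, its orbit valuation is $\varphi$.

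### 4.2 Orbit valuations are substitutes

The first lemma is the matroid version of a standard step in the proof of the Jordan normal form.

**Lemma 4.** *Let $\sigma$ be a nilpotent strong map, and let $F$ be a flat with $\sigma F\subseteq F$. For an element $x$, let $h\in\mathbb N$ be least such that $\sigma^hx\in F$. Then $x,\sigma x,\dots,\sigma^{h-1}x$ are independent over $F$, that is, adding them to $F$ raises its rank by $h$.*

*Proof.* Add the elements in reverse order. If some step does not raise the rank, then
$$\sigma^ax\in\operatorname{cl}\big(F\cup\{\sigma^{a+1}x,\dots,\sigma^{h-1}x\}\big)$$
for some $a<h$. The strong map $\sigma^{h-1-a}$ sends every element of the set in parentheses into $F$. Hence $\sigma^{h-1}x\in F$, contradicting the choice of $h$. ∎

**Lemma 5.** *Every orbit valuation is an integral GS function.*

*Proof.* Every grouping of a matroid is integral and submodular, so it remains to check (1). Let $F_S=\operatorname{cl}(O_S)$. Since $\sigma$ is strong and $\sigma O_S\subseteq O_S$, we have $\sigma F_S\subseteq F_S$. By Lemma 4,
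$$v(k\mid S)=\min\{t:\sigma^tx_k\in F_S\}.\tag{2}$$

Fix distinct $i,j,k\notin S$. Put $h=v(k\mid S)$ and $m=\min(\Delta^S_{ik},\Delta^S_{jk})$, so that $0\le m\le h$. Both $v(k\mid S+i)$ and $v(k\mid S+j)$ are at most $h-m$. By (2), the $m$ elements
$$\sigma^{h-m}x_k,\ \dots,\ \sigma^{h-1}x_k$$
lie in both $F_{S+i}$ and $F_{S+j}$. By Lemma 4 they are independent over $F_S$. Therefore $r(F_{S+i}\cap F_{S+j})\ge v(S)+m$. Submodularity of $r$ now gives
$$v(S+i)+v(S+j)\ \ge\ v(S+i+j)+v(S)+m,$$
which says that $\Delta^S_{ij}\ge m$. ∎

### 4.3 Unfolding a substitute

By (2), replacing $x_k$ with $\sigma x_k$ lowers every positive marginal of item $k$ by one. So $\sigma$ acts like a unit increase in price, and this tells us how to recover the matroid. Splitting a weighted element into unit copies is familiar from bipartite matching [15] and matroid intersection [5], where it is called unfolding. Here the indirect utility determines the dependencies among the copies.

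Let $v\in\mathbf G^n$ be integral, with indirect utility $u$. For a finite set $X\subseteq[n]\times\mathbb N$ and $p\in\mathbb N^n$, define
$$c(X,p)=|\{(i,t)\in X:\ t<p_i\}|,\qquad \rho(X)=\min_{p\in\mathbb N^n}\,[u(p)+c(X,p)].$$
Let $X^+=\{(i,t+1):(i,t)\in X\}$.

**Lemma 6.** *On each finite subset of $[n]\times\mathbb N$, the function $\rho$ is a matroid rank function. Every $(i,t)$ with $t\ge v(i)$ is a loop. Moreover, for finite $X\subseteq Y$,*
$$\rho(Y^+)-\rho(X^+)\le\rho(Y)-\rho(X).\tag{3}$$

*Proof.* The function $u$ is nonnegative, nonincreasing and integer-valued on $\mathbb N^n$. By subadditivity of $v$, it vanishes at the price vector $(v(1),\dots,v(n))$. This vector shows that $\rho(\emptyset)=0$ and that $\rho(\{(i,t)\})=0$ for $t\ge v(i)$. Adding an element to $X$ raises each $c(X,p)$ by $0$ or $1$, so the marginals of $\rho$ lie in $\{0,1\}$.

Next we show that
$$\rho(X^+)=\min_{p\in\mathbb N^n}\,[u(p+\mathbf 1)+c(X,p)].\tag{4}$$
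The set $X^+$ contains no pair with $t=0$. Raising a price from $0$ to $1$ therefore leaves $c(X^+,\cdot)$ unchanged, and it does not increase $u$. So the minimum defining $\rho(X^+)$ is attained at a vector $p+\mathbf 1$ with $p\in\mathbb N^n$. Since $c(X^+,p+\mathbf 1)=c(X,p)$, equation (4) follows.

For arbitrary $X,Y,p,q$ we have
$$c(X,p)+c(Y,q)\ge c(X\cup Y,p\wedge q)+c(X\cap Y,p\vee q).\tag{5}$$
Indeed, an element of $X\cap Y$ contributes equally to both sides. An element of only one of the sets contributes to the right side only if $t<\min(p_i,q_i)$, and then it also contributes to the left.

Add (5) to the inequality of Theorem 1, and minimize the left side over $p$ and $q$. Taking $\lambda=0$ gives
$$\rho(X)+\rho(Y)\ge\rho(X\cup Y)+\rho(X\cap Y),$$
so $\rho$ is submodular. Taking $\lambda=1$ and using (4) gives
$$\rho(X^+)+\rho(Y)\ge\rho((X\cup Y)^+)+\rho(X\cap Y).$$
For $X\subseteq Y$ this is (3). ∎

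**Lemma 7.** *Let $X_S=\{(i,t): i\in S,\ 0\le t<v(i)\}$. Then $\rho(X_S)=v(S)$.*

*Proof.* We have $c(X_S,p)=\sum_{i\in S}\min(p_i,v(i))$. Given $p$, let $T=\{i\in S:p_i\le v(i)\}$. Then $u(p)\ge v(T)-p(T)$, so
$$u(p)+c(X_S,p)\ \ge\ v(T)+\sum_{i\in S\setminus T}v(i)\ \ge\ v(S).$$
For the reverse inequality, set $p_i=0$ on $S$ and $p_i=v(i)$ elsewhere. Then $c(X_S,p)=0$, and every $T$ satisfies $v(T)-p(T)\le v(T\cap S)\le v(S)$. ∎

The three preceding lemmas give the structure theorem.

**Theorem 8.** *A function is an integral GS function if and only if it is an orbit valuation. The matroid can be taken to have $1+\sum_i v(i)$ elements.*

*Proof.* Lemma 5 gives one direction. For the other, take the matroid $\rho$ on $X_{[n]}$ and adjoin the loop $o$. Read every pair $(i,t)$ with $t\ge v(i)$ as $o$. By Lemma 6 this changes no ranks. The map $\sigma(i,t)=(i,t+1)$, with $\sigma o=o$, is nilpotent. It is strong by (3) with $Y=X+x$. By Lemma 7, the elements $x_i=(i,0)$ have orbit valuation $v$. ∎

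## 5 The Double-Projection Operation

Theorem 8 already gives an operation of the same kind as Shioura's, since both assume that a map is strong. That assumption concerns all subsets of the ground set. In this section we remove it. Projections are strong automatically, and we show that every strong map of a matroid to itself is a product of two projections in a larger matroid.

### 5.1 Projections

Fix an order of the ground set that starts with $o$. A *split basis* is a pair $(Z,T)$ of disjoint sets whose union is a basis. The *projection* $\pi(x)$ of $x$ from $Z$ onto $T$ is the first element $y$ such that
$$y\in\operatorname{cl}(T)\qquad\text{and}\qquad\operatorname{cl}(Z+y)=\operatorname{cl}(Z+x).\tag{6}$$
If there is no such $y$, then $\pi(x)$ is undefined. For a configuration of vectors, $\pi$ erases the $Z$-coordinates of $x$, up to a scalar. Note that $\pi(x)$ depends only on $\operatorname{cl}(x)$, and that $\pi(x)=o$ for $x\in\operatorname{cl}(Z)$.

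**Definition 9** (Double projection). The input is any matroid, any two split bases, and any elements $x_1,\dots,x_n$. Let $\pi_1,\pi_2$ be the two projections, and let $\tau=\pi_2\circ\pi_1$. If the sequence $x_i,\tau x_i,\tau^2x_i,\dots$ reaches $o$, let $X_i$ be the set of its terms. If it becomes undefined or never reaches $o$, let $X_i=\emptyset$. The output is
$$v(S)=r\Big(\bigcup_{i\in S}X_i\Big).$$

The groups $X_i$ can be found with polynomially many rank queries. After that, each value query is a single rank query.

**Lemma 10.** *Every double projection is an integral GS function.*

*Proof.* Let $(Z,T)$ be a split basis with projection $\pi$. For $Y\subseteq\operatorname{cl}(T)$, submodularity gives $r(Z\mid Y)\ge r(Z\mid\operatorname{cl}(T))=|Z|$. Hence
$$r(Z\cup Y)=|Z|+r(Y)\qquad\text{for all }Y\subseteq\operatorname{cl}(T).\tag{7}$$
Suppose that $x\in\operatorname{cl}(X)$ and that $\pi$ is defined on $X+x$. By (6),
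$$\pi x\in\operatorname{cl}(Z+x)\subseteq\operatorname{cl}(Z\cup X)=\operatorname{cl}(Z\cup\pi X).$$
By (7), it follows that $\pi x\in\operatorname{cl}(\pi X)$.

Let $D$ be the set of elements whose $\tau$-sequence reaches $o$. Then $\tau$ maps $D$ into $D$ and is nilpotent there. Applying the previous paragraph to $\pi_1$ and then to $\pi_2$ shows that $\tau$ is a strong map of the matroid restricted to $D$. Replace each $x_i\notin D$ by $o$. The output is then an orbit valuation, and Lemma 5 applies. ∎

By (7), any two elements $y$ that satisfy (6) have the same closure. So the output does not depend on the chosen order.

### 5.2 Every strong map is a product of two projections

Higgs [12] showed that a strong map factors as an extension followed by a contraction. We need two such factorizations inside one matroid. The first carries $M$ to a copy of $M$ along $\sigma$, and the second carries the copy back along the identity.

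**Lemma 11.** *Let $\sigma$ be a strong map of a matroid $M$ of rank $R$ on $U$. There is a matroid on $2|U|+2R$ elements that has $M$ as a restriction, and that has two split bases with the following property. For every $x\in U$, the element $\tau x$ is defined and has the same closure as $\sigma x$.*

*Proof.* Let $U'=\{x':x\in U\}$ be a disjoint copy of $U$. For $X,Y\subseteq U$, put
$$
\begin{aligned}
f_\emptyset(X,Y)&=r(X)+r(Y), & f_{\{1\}}(X,Y)&=R+r(\sigma X\cup Y),\\
f_{\{2\}}(X,Y)&=R+r(X\cup Y), & f_{\{1,2\}}(X,Y)&=2R.
\end{aligned}
$$
Regard $f_I(X,Y)$ as a function of the subset $X\cup Y'\cup I$ of the disjoint union of $U$, $U'$ and $\{1,2\}$. This function is integral and submodular, for the following reasons.

- For fixed $I$, it is monotone and submodular in $X\cup Y'$. This is because the rank of the image of a set under any map is a monotone submodular function of that set.
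- The marginal of $x\in U$ does not increase when $I$ grows. It equals $r(x\mid X)$ for $I=\emptyset$ and $0$ for $I=\{1,2\}$. For $I=\{2\}$ it is $r(x\mid X\cup Y)\le r(x\mid X)$. For $I=\{1\}$ it is $r(\sigma x\mid\sigma X\cup Y)\le r(\sigma x\mid\sigma X)\le r(x\mid X)$, since $\sigma$ is strong. The same holds for elements of $U'$, by submodularity of $r$ alone.
- We have $f_\emptyset\le f_{\{k\}}\le f_{\{1,2\}}$ for $k=1,2$, and $f_{\{1\}}+f_{\{2\}}\ge f_\emptyset+f_{\{1,2\}}$. These follow from $r\le R$, $r(\sigma X\cup Y)\ge r(Y)$ and $r(X\cup Y)\ge r(X)$.

Following Helgason [11], we expand the two extra elements into new sets $Z_1,Z_2$ of size $R$ each. For $W\subseteq U\cup U'\cup Z_1\cup Z_2$, let $g(W)=f_I(X,Y)$, where
$$X=W\cap U,\qquad Y'=W\cap U',\qquad I=\{k:W\cap Z_k\ne\emptyset\}.$$
Then $g$ is integral and submodular. Let $\hat r$ be the rank function that Lemma 2 associates with $g$.

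Suppose that $W$ contains each $Z_k$ either entirely or not at all, and let $A\subseteq W$. An element of $U\cup U'$ adds at most $1$ to $g$. The set $Z_k$ adds nothing if it meets $A$, and at most $R=|Z_k|$ otherwise. Thus $g(W)\le g(A)+|W\setminus A|$, and so $\hat r(W)=g(W)$. In particular, $M$ is a restriction of the new matroid, whose rank is $2R$.

Let $B$ be a basis of $M$. The sets $Z_1\cup B'$ and $Z_2\cup B$ have size and rank $2R$. Hence $(Z_1,B')$ and $(Z_2,B)$ are split bases. Also, $B'$ spans $U'$ and $B$ spans $U$. For $x,y\in U$,
$$
\begin{aligned}
\hat r(Z_1+x)&=\hat r(Z_1+(\sigma x)')=\hat r(Z_1+x+(\sigma x)')=R+r(\sigma x),\\
\hat r(Z_2+y')&=\hat r(Z_2+y)=\hat r(Z_2+y+y')=R+r(y).
\end{aligned}
$$
By (6), $\pi_1x$ is defined and has the same closure as $(\sigma x)'$. Likewise, $\pi_2y'$ is defined and has the same closure as $y$. Since a projection depends only on the closure of its argument, taking $y=\sigma x$ finishes the proof. ∎

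We now obtain the main result.

**Theorem 12.** *A function $v:2^{[n]}\to\mathbb R$ is an integral GS function if and only if it is a double projection of a matroid. The matroid can be taken to have at most $4\sum_iv(i)+2$ elements.*

*Proof.* Lemma 10 gives one direction. For the other, represent $v$ as in Theorem 8 and apply Lemma 11. By induction on $t$, the element $\tau^tx_i$ is defined and has the same closure as $\sigma^tx_i$. Once $\sigma^tx_i=o$, the element $\tau^tx_i$ is a loop, and so $\tau^{t+1}x_i=o$. Hence the output is $v$. The size bound follows from $|U|=1+\sum_iv(i)$ and $R\le\sum_iv(i)$. ∎

### 5.3 Description of $\mathbf G^n$

It remains to pass from integer to real values. We use the decomposition of $\mathbf G^n$ into polyhedral cones [2, 9], and a determinant bound of the kind used for the submodular cone in [8].

Call $f$ *reduced* if $f(\emptyset)=0$ and $f(i\mid[n]-i)=0$ for all $i$. Every function $g$ has a unique reduced affine transformation, namely
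$$S\mapsto g(S)-g(\emptyset)-\sum_{i\in S}g(i\mid[n]-i).\tag{8}$$
It depends linearly on $g$. A reduced submodular function is monotone.

**Theorem 13.** *The class $\mathbf G^n$ is generated from matroid rank functions by double projection, tree-concordant sums and affine transformations. More precisely, every $v\in\mathbf G^n$ is an affine transformation of a tree-concordant sum of at most $2^n$ double projections of matroids with at most $4n\cdot2^{2^n}$ elements. If $v$ is rational-valued, it is an affine transformation of a positive multiple of a single double projection.*

*Proof.* All three operations produce GS functions. Conversely, let $v\in\mathbf G^n$. We may assume that $v$ is reduced. If $v$ is rational-valued, we clear denominators and apply Theorem 12.

In general, (1) lets us name the members of each triple outside each set $S$ so that $w=v$ satisfies
$$\Delta^S_{ik}(w)=\Delta^S_{jk}(w)\le\Delta^S_{ij}(w).\tag{9}$$
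Let $\mathcal C$ be the set of reduced submodular functions $w$ that satisfy all these instances of (9). It is a polyhedral cone with $v\in\mathcal C\subseteq\mathbf G^n$. It is pointed, because its members are nonnegative.

Each constraint defining $\mathcal C$ has at most four nonzero coefficients, all equal to $\pm1$. For (9), this holds because two terms cancel in a difference of two $\Delta$'s. By Cramer's rule and Hadamard's inequality, each extreme ray of $\mathcal C$ contains a nonzero integral function with values at most $2^{2^n-1}$. By Theorem 12, that function is a double projection of a matroid of the stated size.

By Carathéodory's theorem, $v$ is a nonnegative combination of at most $2^n$ such functions. All partial sums lie in $\mathcal C\subseteq\mathbf G^n$, so each addition is a tree-concordant sum. ∎

## 6 Small matroids do not suffice

We now show that the doubly exponential size in Theorem 13 is necessary, even if arbitrary groupings and arbitrary positive combinations are allowed. The function $\varphi$ of Section 4.1 forces a ratio of $2$ in each of its submodular summands. We place exponentially many scaled copies of $\varphi$ far apart in the hypercube and link them so that the ratios multiply. Using a code to separate local modifications is a standard device for sparse paving matroids; see also [9, 14].

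### 6.1 The doubling gadget

Say that $f$ *follows* $v$ if it inherits the following two kinds of equalities.

- (a) If $X\subseteq Y$ and $v(X)=v(Y)$, then $f(X)=f(Y)$.
- (b) If $v(X)+v(Y)=v(X\cup Y)+v(X\cap Y)$, then the same holds for $f$.

If $v$ is a positive combination of monotone submodular functions, then each of them follows $v$. As a special case of (b), if $X\subseteq Y$, $j\notin Y$ and $v(j\mid X)=v(j\mid Y)$, then $f(j\mid X)=f(j\mid Y)$.

**Lemma 14.** *If $\psi$ follows $\varphi$ and $\psi(\emptyset)=0$, then $\psi(1)=2\psi(3)$.*

*Proof.* By (a) and (b), any two of $\psi(3),\psi(4),\psi(5)$ add up to $\psi(345)$. So these three values are equal. Next,
$$\psi(123)=\psi(13)+\psi(23)-\psi(3)=\psi(1)+\psi(2)-\psi(3).$$
Also $\psi(123)=\psi(12345)=\psi(24)=\psi(2)+\psi(4)$. Comparing the two expressions gives $\psi(1)=\psi(3)+\psi(4)$. ∎

### 6.2 Chaining the gadgets

Let $n$ be large enough that $\ell=\lfloor(n-4)/24\rfloor\ge100$. The items are the elements of $\mathbb Z_3\times[\ell]\times[8]$ together with $n-24\ell$ extra items. Four of the extra items are named $e,j_2,j_4,j_5$.

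By Hoeffding's inequality, a random word in $[8]^\ell$ agrees with a fixed word in more than $\ell/4$ places with probability at most $\exp(-\ell/32)$. So we can greedily choose words $c_0,\dots,c_{L+1}$, with $L+2\ge\exp(\ell/32)$, that pairwise agree in at most $\ell/4$ places. Put
$$C_t=\{(t\bmod3,\ k,\ c_t(k)):k\in[\ell]\}\quad(0\le t\le L+1),\qquad H_t=C_t\cup C_{t+1}\quad(0\le t\le L).$$
Any three consecutive sets $C_t$ are pairwise disjoint, and any two of the sets share at most $\ell/4$ items. Hence
$$H_{t-1}\cap H_t=C_t,\qquad |H_s\cap H_t|\le\ell\ \ (s\ne t),\qquad |C_t\setminus H_s|\ge\ell/2\ \ (s\notin\{t-1,t\}).\tag{10}$$

Let $d=\ell+2$ and $K=2^L$. For $1\le t\le L$ we define an assignment valuation $v_t$. Choose distinct items
$$\alpha,j_1\in C_{t+1},\qquad \beta,j_3\in C_{t-1},\qquad\gamma,\delta\in C_t,$$
whose dependence on $t$ we suppress. Let $B_t=C_t+\alpha+\beta$. There are $d$ slots, named after the items of $B_t$.

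An item of $B_t$ has weight $K$ on its own slot and weight $0$ on the others. An item outside $B_t$ has weight $K$ on every slot, with these exceptions:

- on slot $\alpha$ it has weight $2^{t-1}$ if it lies in $H_{t-1}$;
- on slot $\beta$ it has weight $2^t$ if it lies in $H_t$;
- on slots $\gamma,\delta$, the items $j_1,\dots,j_5$ have the weights defining $\varphi$, multiplied by $2^{t-1}$.

Our function is
$$v^*(S)=\min_{1\le t\le L}v_t(S).$$
A minimum of GS functions is rarely GS. This one is, because on every three-dimensional subcube it agrees with a single $v_t$. Appendix A gives the verification.

**Lemma 15.** *The function $v^*$ is GS, and $v^*(S)=v_t(S)$ whenever $|S\triangle B_t|\le22$.*

The function $v^*$ is also reduced. Indeed, for each $t$ the set $[n]-i$ contains $B_t$ or $B_t-i+e$, and so $v_t([n]-i)$ equals the maximum value $dK$.

**Lemma 16.** *Suppose that $f$ follows $v^*$ and $f(\emptyset)=0$. Put $y_s=f(H_s)-(d-1)f(e)$. Then $y_L=2^Ly_0$, and $y_L$ is a marginal of $f$.*

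*Proof.* Fix $t$ and write $B=B_t$ and $T=B-\gamma-\delta$. We evaluate $v^*$ near $B$ by Lemma 15. In doing so we may place the items of $B$ on their own slots, since $K$ is the largest weight.

For $i\in B$, the sets $B$ and $B-i+e$ have value $dK=v^*([n])$. Singletons have value at most $K$, so $v^*$ is additive on both sets. By (a) and (b), $f$ is additive on both and takes the same value on them. Hence $f(i)=f(e)$ for every $i\in B$.

No item of $H_t$ has weight above $2^t$ on slot $\beta$. So $v^*(H_t)\le(d-1)K+2^t$, and this value is attained by the subset $B-\beta+j_1$. By (a),
$$f(j_1\mid B-\beta)=f(H_t)-(d-1)f(e)=y_t.$$
The marginal of $j_1$ under $v^*$ equals $2^t$ at each of the sets $B-\beta$, $T-\beta$ and $T$. The second of these is contained in the other two, so (b) gives $f(j_1\mid T)=y_t$.

The same argument, with $H_{t-1},\alpha,j_3$ in place of $H_t,\beta,j_1$, gives $v^*(H_{t-1})=(d-1)K+2^{t-1}$ and $f(j_3\mid T)=y_{t-1}$.

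On the items $j_1,\dots,j_5$ we have $v^*(\,\cdot\mid T)=2^{t-1}\varphi$. So $f(\,\cdot\mid T)$ follows $\varphi$ on these items, and Lemma 14 gives $y_t=2y_{t-1}$. ∎

**Theorem 17.** *There is a constant $\varepsilon>0$ such that, for all large $n$, some $v^*\in\mathbf G^n$ has the following property. If $v^*$ is an affine transformation of a positive combination of integer-valued submodular functions with marginals in $[0,m]$, then $m\ge2^{2^{\varepsilon n}}$. In particular, this holds for positive combinations of groupings of matroids with at most $m$ elements.*

*Proof.* Apply (8) to each summand. Since $v^*$ is reduced, it becomes a positive combination of reduced integer-valued submodular functions $f$. Each of these follows $v^*$ and has marginals in $[0,m]$.

The quantity $y_0$ is linear in $f$. For $v^*$ it equals $1$, because $v^*(H_0)=(d-1)K+1$ and $v^*(e)=K$. So some summand has $y_0>0$, and hence $y_0\ge1$. By Lemma 16, that summand has a marginal of at least $2^L$, and $L=2^{\Omega(n)}$. ∎

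## 7 Conclusion

Matroid rank functions are a sufficient base class for gross substitutes. A single operation without side conditions produces exactly the integral substitutes, and the operations already studied in [2] produce the remaining ones. Matroid rank sums and the five-item counterexample to them are both instances of the construction.

The description is short only relative to a rank oracle, as the exponential dimension of $\mathbf G^n$ [9] leads one to expect. It also encodes values in unary. Two questions remain. The first is whether some natural operation other than grouping needs only matroids of size polynomial in $n$ and the logarithm of the largest value. The second is whether irrational values can be reached by a natural finite operation that, unlike the tree-concordant sum, has no side condition.

## Appendix A: Missing Proofs from Section 6

For $0\le s\le L$, define
$$q_s(S)=\begin{cases}(d-1)K+2^s&\text{if }S\subseteq H_s\text{ and }|S|\ge d,\\ K\min(|S|,d)&\text{otherwise.}\end{cases}$$

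**Lemma 18.** *We have $v_t(S)\le\min(q_{t-1}(S),q_t(S))$ for all $S$, with equality when $|S\triangle B_t|\ge20$.*

*Proof.* There are $d$ slots and all weights are at most $K$. Items of $H_{t-1}$ have weight at most $2^{t-1}$ on slot $\alpha$, and items of $H_t$ have weight at most $2^t$ on slot $\beta$. This proves the inequality.

For equality, place the items of $S\cap B_t$ on their own slots. It remains to match the items $J=S\setminus B_t$ to the slots $I=B_t\setminus S$, where $|I|+|J|\ge20$. Call the slots $\alpha,\beta,\gamma,\delta$ *special*. Every item of $J$ has weight $K$ on every other slot.

If $|J|\le8$, then $|I|\ge|J|+4$. So all of $J$ fits on slots that are not special, and $v_t(S)=K|S|$.

Now suppose that $|J|\ge9$. By (10), no item of $J$ lies in both $H_{t-1}$ and $H_t$. So we can choose distinct $j,j'\in J$ such that $j\notin H_{t-1}$ unless $J\subseteq H_{t-1}$, and $j'\notin H_t$ unless $J\subseteq H_t$. Choose two further items of $J$ outside $\{j_1,\dots,j_5\}$. Fill those special slots that lie in $I$, using $j$ for $\alpha$, $j'$ for $\beta$, and the two further items for $\gamma$ and $\delta$.

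These assignments all have weight $K$, except in one of two mutually exclusive cases.

- If $\alpha\in I$ and $J\subseteq H_{t-1}$, then $S\subseteq H_{t-1}$ and slot $\alpha$ receives weight $2^{t-1}$.
- If $\beta\in I$ and $J\subseteq H_t$, then $S\subseteq H_t$ and slot $\beta$ receives weight $2^t$.

If $|S|\ge d$, then $|J|\ge|I|$, and we fill all remaining slots arbitrarily. If $|S|<d$, then $|J|\le|I|-1$. In that case we cancel the exceptional assignment, if there is one, and put all unassigned items on slots that are not special. Either way the matching attains the upper bound. ∎

*Proof of Lemma 15.* Suppose that $|S\triangle B_t|\le22$. By (10), $S\not\subseteq H_s$ for $s\notin\{t-1,t\}$. Together with Lemma 18, this gives $q_s(S)\ge v_t(S)$ for every $s$. For $s\ne t$ we have $|B_s\triangle B_t|\ge3\ell/2-4\ge42$, so $|S\triangle B_s|\ge20$. By Lemma 18,
$$v_s(S)=\min(q_{s-1}(S),q_s(S))\ge v_t(S).$$
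Hence $v^*(S)=v_t(S)$.

Each inequality defining $\mathbf G^n$ involves only the sets of one subcube $\mathcal Q=\{S\cup X:X\subseteq\{i,j,k\}\}$. Every $v_t$ is GS, so it suffices to show that $v^*$ agrees with some $v_t$ on $\mathcal Q$. If a member of $\mathcal Q$ is within distance $19$ of some $B_t$, then all members are within distance $22$, and the previous paragraph applies.

Otherwise, $v_t=\min(q_{t-1},q_t)$ on $\mathcal Q$ for every $t$. Two members of $\mathcal Q$ differ in at most three items. So if both have size at least $d$, they share at least $d-1=\ell+1$ items. By (10), at most one set $H_s$ contains a member of $\mathcal Q$ of size at least $d$. Thus at most one $q_s$ differs from $K\min(|S|,d)$ on $\mathcal Q$. Choose $t$ with $s\in\{t-1,t\}$, or any $t$ if there is no such $s$. Then $v^*=v_t$ on $\mathcal Q$. ∎
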